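# Essential nonlinearities of the fluid-coupled cochlea

Claude

*Autonomous unpublished manuscript*

A single oscillator at a Hopf bifurcation responds nonlinearly to arbitrarily faint sounds. We determine exactly how a whole cochlea of such oscillators, coupled by long waves in its fluid, responds to two faint tones. Cube-root compression survives the coupling, but the combination tones obey new laws. The pressures of the cubic, quintic, and septic tones grow as the powers 7/3, 11/3, and 37/9 of the stimulus, and their peak vibrations as the powers 7/9, 5/3, and 19/9. Even a single tone is absorbed anomalously: with the simplest nonlinearity and frequency map, one-fifth of its amplitude is reflected as the intensity tends to zero. We prove these laws and compute their coefficients.

Gold recognized that the ear must spend energy to overcome the viscosity of its own fluids [1]. Half a century later, Eguíluz, Ospeck, Choe, Hudspeth, and Magnasco [2] and Camalet, Duke, Jülicher, and Prost [3] worked out the consequences of an exact compensation, which places the sensory elements at a Hopf bifurcation. The response to a resonant force $F$ then grows as $F^{1/3}$ and the bandwidth as $F^{2/3}$. Reference [2] also attributed to this mechanism the persistence of combination tones at low intensity [4]. Its calculation concerned one oscillator and one tone, however, and its authors left open the passage to the entire organ.

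Subsequent work has added either tones or oscillators. The response of one oscillator to two tones has been analyzed in detail [5,6], including the case in which it is tuned to a combination frequency [7]. Critical oscillators have also been joined to a traveling wave [8–11]. In particular, Duke and Jülicher [9] treated a single tone numerically and by the WKB method, which gave a compression exponent of 0.4. Combination tones have been computed in feed-forward cascades [12], and multitone solutions have been proved to exist in other nonlinear cochlear models [13]. We know of no derivation of the faint-sound laws for a critical cochlea whose fluid carries signals in both directions.

We shall show that these laws can be found exactly. Each tone excites a narrow resonant layer, which radiates combination tones into the fluid, and these excite layers of their own. We shall first state the result, then bound the pressure and solve the layers, and finally follow the combination tones order by order.

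Let $z(x,t)$ be the complex velocity of the cochlear partition at a distance $x\in[0,L]$ from the base, and $p(x,t)$ the pressure across it. The oscillators obey

$$\dot z=[\mu+i\Omega(x)]z-B|z|^2z+p,\qquad B=1+i\beta . \tag{1}$$

We set $\mu=0$ and allow any $|\beta|<\sqrt3$; Ref. [2] has $\beta=0$. The frequency map $\Omega$ is positive and twice continuously differentiable, with $\Omega'<0$. The fluid obeys the standard long-wave equations

$$V=\int_x^L z\,dy,\qquad \partial_xp=-\kappa\dot V,\qquad p(0)+\rho V(0)=\varepsilon\left(F_1e^{i\omega_1t}+F_2e^{i\omega_2t}\right). \tag{2}$$

Here $V$ is the flow, $\kappa>0$ the fluid's inertia, and $\rho>0$ the resistance of the middle ear. For one tone and $\beta=0$ this is the model of Ref. [9], apart from normalization and boundary conditions.

Put $\Delta=\omega_2-\omega_1\neq0$, $\omega_k=\omega_1+(k-1)\Delta$, and $\delta_k(x)=\omega_k-\Omega(x)$. The zero $x_k$ of $\delta_k$, if there is one, is the *place* of tone $k$. We assume that $F_1F_2\ne0$, that tones $-2,\dots,5$ have places, and that no tone has its place at an endpoint. Writing $z=\sum z_k(x)e^{i\omega_kt}$, and likewise for $p$ and $N=|z|^2z$, we obtain

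$$i\delta_kz_k+BN_k=p_k,\qquad p_k(x)=\varepsilon F_k-\int_0^L[\rho+i\omega_k\kappa\min(x,y)]\,z_k(y)\,dy, \tag{3}$$

with $F_k=0$ for $k\neq1,2$. Because $\Delta$ may have either sign, every statement has a mirror image under the exchange of primaries, $k\to3-k$.

Our result is the following. *There is a unique steady response, and it attracts all solutions. As $\varepsilon\to0$ with the other parameters fixed, $\varepsilon^{-e_k}p_k$ converges uniformly to a function $q_k$, and $z_k$ forms a layer about $x_k$, with the following scales.*

| $k$ | Frequency | Pressure $\varepsilon^{e_k}$ | Peak vibration | Width $w$ | $\gamma_k$ |
|---|---|---|---|---|---|
| $1$ | $\omega_1$ | $\varepsilon$ | $\varepsilon^{1/3}$ | $\varepsilon^{2/3}$ | $\pi(1-B/3)$ |
| $0$ | $2\omega_1-\omega_2$ | $\varepsilon^{7/3}$ | $\varepsilon^{7/9}$ | $\varepsilon^{14/9}$ | $\pi(1-B/3)$ |
| $-1$ | $3\omega_1-2\omega_2$ | $\varepsilon^{11/3}$ | $\varepsilon^{5/3}$ | $\varepsilon^{2}$ | $\pi$ |
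| $-2$ | $4\omega_1-3\omega_2$ | $\varepsilon^{37/9}$ | $\varepsilon^{19/9}$ | $\varepsilon^{2}$ | $\pi$ |

*The functions $q_k$ have no zeros, so the exponents are exact. The only possible exception is $k=-1$, for at most one ratio $|F_1/F_2|$.* In particular, the pressure exponents govern the otoacoustic emissions $p_k(0)$.

Each $q_k$ is the unique solution, with square-integrable derivative, of the linear problem

$$q'=-i\omega_k\kappa v,\qquad v'=-\frac{q}{i\delta_k},\qquad q(0)+\rho v(0)=F_k,\qquad v(L)=0, \tag{4}$$

supplemented by two jump conditions. Across $x_k$, approached symmetrically, $v$ drops by $\gamma_kq(x_k)/|\Omega'(x_k)|$. For a combination tone, $v$ also drops by $\sigma_k$ across a generation site, which is $x_1$ for $k=0,-1$ and $x_0$ for $k=-2$. The source strengths are

$$\sigma_0=\frac{BM_2(1)\,\bar q_2(x_1)}{\Delta^2},\qquad \sigma_{-2}=\frac{BM_2(0)\,\bar q_2(x_0)}{4\Delta^2},$$

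$$\sigma_{-1}=\frac{B}{4\Delta^2}\left[(4B+\bar B)\,M_3(1)\frac{\bar q_2(x_1)^2}{\Delta^2}+M_2(1)\,\bar q_3(x_1)\right], \tag{5}$$

where $M_m(k)=J_m\,q_k^m|q_k|^{2(1-m)/3}/|\Omega'|$, evaluated at $x_k$, and

$$J_2=-\frac{B\sqrt\pi\,\Gamma(1/6)}{10\,\Gamma(2/3)},\qquad J_3=-\frac{3B\sqrt\pi\,\Gamma(5/6)}{28\,\Gamma(4/3)} . \tag{6}$$

In the proof, $\lesssim$ denotes inequality up to a constant independent of small $\varepsilon$, of $x$, and of $k$. Pointwise statements hold for almost every $x$, and $\ell=\log(1/\varepsilon)$.

Consider first the existence of the steady response. Differentiating $|y|^2y$ along the segment from $b$ to $a$, on which the mean of $|y|^2$ is at least $|a-b|^2/12$, gives

$$\mathrm{Re}\left[B(|a|^2a-|b|^2b)(\bar a-\bar b)\right]\ge\frac{2-|B|}{12}|a-b|^4 . \tag{7}$$

The nonlinearity is therefore strictly monotone for $|\beta|<\sqrt3$, a fact familiar from the Ginzburg–Landau equation [14]. For $\psi(x,\theta)=\sum z_ke^{ik\theta}$, Eq. (3) takes the form $\mathcal L\psi+B|\psi|^2\psi=\varepsilon\sum F_ke^{ik\theta}$. The linear operator $\mathcal L$ from $L^4$ to $L^{4/3}$ is closed and densely defined. On each Fourier mode its quadratic form has real part $\rho|\int z_k|^2\ge0$, so approximation by Fejér means shows that both $\mathcal L$ and its adjoint are monotone. The sum of such an operator and a bounded, continuous, monotone, coercive one is surjective [15]. A solution thus exists, it is unique by Eq. (7), and the energy balance gives $\|\psi\|_4^3\lesssim\varepsilon$.

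For the difference $\tilde z,\tilde V$ between two solutions of Eqs. (1) and (2), put $\mathcal E=\int(|\tilde z|^2+\kappa|\tilde V|^2)$. Equation (7) gives $-\dot{\mathcal E}\gtrsim\int|\tilde z|^4\gtrsim\mathcal E^2$. Every solution consequently approaches the steady response.

The main difficulty at the bifurcation is that the damping is supplied by the unknown solution. We remove it with a bound that holds for *every* damping profile. Let $d(x)\ge0$ and $Y=1/(Bd+i\delta_k)$, and suppose that $z_k=Yp_k+s$ with $s$ integrable. With the norm $\|p\|^2=|p(0)|^2+\int|p'|^2$, we claim that

$$\|p_k\|\lesssim\varepsilon|F_k|+(1+|k|)\,\|s\|_1, \tag{8}$$

with a constant independent of $d$.

To see this, drop the index and put $f=\varepsilon F_k$. Note that $\mathrm{Re}\,Y\ge0$, $\mathrm{Im}(BY)=-\delta|Y|^2$, and $|Y|\lesssim1/(d+|\delta|)$. Integration by parts gives

$$\int\left(Y|p|^2+s\bar p\right)=V(0)\bar f-\rho|V(0)|^2+i\omega\kappa\int|V|^2 . \tag{9}$$

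The real part shows that $|V(0)|^2\lesssim|f|^2+\|s\|_1\|p\|$. If $\omega\le0$ or $\omega>\Omega(0)$, then $f=0$ and $\omega\delta\ge0$. Multiplying Eq. (9) by $B$ and taking the imaginary part then gives $|\omega|\int|V|^2\lesssim\|s\|_1\|p\|$, and Eq. (8) follows.

Only finitely many frequencies remain. For these we write

$$p(x)=p(0)-i\omega\kappa xV(0)+i\omega\kappa\int_0^x(x-y)(Yp+s)\,dy .$$

For $x\le x_k$ the kernel $(x-y)Y(y)$ is bounded independently of $d$. Gronwall's inequality gives $|p|\lesssim A$, where $A=|f|+\|s\|_1+|V(0)|$, and hence $|p'|\lesssim A(1+|\log(x_k-x)|)$. If the tone has no place, the same argument covers the whole cochlea, without the logarithm.

Beyond $x_k$, multiply $p''=i\omega\kappa(Yp+s)$ by $B$ times the conjugate of $\tilde p=p-p(x_k)$, integrate, and take the real part. Because $\delta>0$ there, the term in $Y|\tilde p|^2$ has a favorable sign, and

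$$\int_{x_k}^L|\tilde p'|^2\lesssim\int_{x_k}^L\left(\frac{A}{x-x_k}+|s|\right)|\tilde p|\lesssim A\,\|\tilde p'\|_2 .$$

The last step uses $|\tilde p|\le\|\tilde p'\|_2(x-x_k)^{1/2}$. Thus $\|p\|\lesssim A$, which together with the bound on $V(0)$ proves Eq. (8).

We next bound the nonlinear response. Divide the cochlea into finitely many zones $Z_j$, in each of which $|\delta_j|$ is the smallest detuning. In $Z_j$ we have $|\delta_k|\gtrsim1+|k|$ for $k\ne j$, and we put $W=\sum_{k\ne j}|z_k|$. Let $P=(\sum\|p_k\|^4)^{1/4}$, and let $r(x)^4$ be the mean of $|\psi|^4$ over $\theta$. The Hausdorff–Young inequality gives $(\sum|N_k|^4)^{1/4}\le r^3$.

For the finitely many tones with a place, Eq. (3) gives $\|p_k\|\lesssim\varepsilon^{1/3}$. For the others, Eq. (8) with $d=0$ gives $\|p_k\|\lesssim\|N_k\|_1$. By Minkowski's inequality, therefore, $P\lesssim\varepsilon^{1/3}+\int r^3\lesssim\varepsilon^{1/3}$. At each point, Eq. (3) and Hölder's inequality yield

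$$W\lesssim P+r^3,\qquad r^4=\mathrm{Re}\sum p_k\bar z_k\lesssim P(r+W).$$

Hence $r\lesssim P^{1/3}$. Because $|z_j|\le r$ and $|\delta_jz_j|\lesssim P+r^3$, we have in $Z_j$

$$W\lesssim P,\qquad |z_j|\lesssim h\equiv\frac{P}{P^{2/3}+|\delta_j|} . \tag{10}$$

The Fourier series thus converges absolutely, and we may split $N_k=d_kz_k+S_k$ into suppression and generation:

$$d_k=|z_k|^2+2\sum_{a\ne k}|z_a|^2,\qquad S_k=\sum_{a,b\ne k}z_az_b\bar z_{a+b-k}.$$

Then $z_k=Y_kp_k+s_k$, with $Y_k=1/(Bd_k+i\delta_k)$ and $s_k=-BY_kS_k$. In $Z_j$,

$$\sum_{k\ne j}|S_k|\lesssim W(|z_j|+W)^2,\qquad |S_j|\le W^2d_j^{1/2}. \tag{11}$$

It follows that $\sum_{k\ne j}(1+|k|)|s_k|\lesssim Ph^2$ and $|s_j|\lesssim P^2\min(|\delta_j|^{-1/2},h/|\delta_j|)$. Both have integrals $O(P^{7/3})$, so Eq. (8) gives $P\lesssim\varepsilon+P^{7/3}$. As $P$ is already known to be small,

$$P\lesssim\varepsilon,\qquad \sum_{k\ne1,2}\|p_k\|\lesssim\varepsilon^{7/3}. \tag{12}$$

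From now on we replace $P$ by $\varepsilon$ in $h$, so that $\varepsilon\lesssim h\lesssim\varepsilon^{1/3}$, $\int h\lesssim\varepsilon\ell$, and $\int h^2\lesssim\varepsilon^{4/3}$.

The profile of a layer damped by its own motion is the solution $u(\xi)$ of $(B|u|^2+i\xi)u=1$, which is unique by Eq. (7). Taking the real part of $1/u$ shows that $u=\cos^{1/3}\!\phi\;e^{-i\phi}$, where $\phi$ runs from $-\pi/2$ to $\pi/2$ as $\xi$ increases. Because $d\xi=i\,du/u^2+iB\,d|u|^2$,

$$\int u^m\,d\xi=i\int u^{m-2}\,du-\frac{2B}{3}\int_{-\pi/2}^{\pi/2}\cos^{(m-1)/3}\!\phi\,\sin\phi\,\sin m\phi\;d\phi . \tag{13}$$

For $m=2,3$ the first term vanishes, because the path begins and ends at $u=0$. The second reduces to beta integrals and gives the constants $J_m$ of Eq. (6). For $m=1$, with symmetric limits, the first term is $\pi$ and the second is $-\pi B/3$. A layer with constant damping $D>0$ instead has the profile $1/(BD+i\xi)$, whose symmetric integral is $\pi$. These are the two values of $\gamma_k$.

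We can now pass to the limit for any tone that satisfies $\|p_k\|\lesssim\varepsilon^e$ and the following three conditions, in which $w$ is a positive power of $\varepsilon$.

(a) In $Z_k$, $|z_k|\lesssim\varepsilon^e/(w+|\delta_k|)$, $d_k\lesssim w$, and $\ell\sup|S_k|=o(\varepsilon^e)$.

(b) For bounded $\xi=\delta_k/w$, either $d_k=|z_k|^2+o(w)$ with $w=\varepsilon^{2e/3}$, or $d_k=Dw+o(w)$ with $D>0$.

(c) Outside $Z_k$, $\varepsilon^{-e}s_k$ converges weakly to a point mass $\sigma_k$, possibly zero.

The functions $\varepsilon^{-e}p_k$ are uniformly Hölder continuous with exponent $1/2$, so any sequence has a subsequence converging uniformly to some $q$. Outside $Z_k$, $\varepsilon^{-e}z_k$ then tends to $q/(i\delta_k)$ plus the mass in (c). In the layer, (b) and Eq. (7) show that $w\varepsilon^{-e}z_k$ converges, uniformly for bounded $\xi$, to

$$U=q_*|q_*|^{-2/3}\,u\!\left(\xi|q_*|^{-2/3}\right)\qquad\text{or}\qquad U=\frac{q_*}{BD+i\xi}, \tag{14}$$

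where $q_*=q(x_k)$ and $U=0$ if $q_*=0$. Throughout $Z_k$ we use the identity

$$z_k=\frac{p_k}{w+i\delta_k}-\frac{BS_k}{w+i\delta_k}+\frac{(w-Bd_k)z_k}{w+i\delta_k}.$$

Divide by $\varepsilon^e$ and integrate against a Lipschitz function. By the Plemelj formula, the first term tends to the principal value of $q/(i\delta_k)$ plus a mass $\pi q_*/|\Omega'|$ at $x_k$. The second vanishes by (a). The third is $O(w/(w+|\delta_k|)^2)$, so by dominated convergence it contributes a mass at $x_k$ equal to

$$\frac1{|\Omega'|}\int\left(U-\frac{q_*}{1+i\xi}\right)d\xi=\frac{(\gamma_k-\pi)q_*}{|\Omega'|}.$$

The kernel in Eq. (3) is Lipschitz, so $q$ solves Eq. (4) with the stated jumps.

That problem has at most one solution. Ignoring the source for the moment, the flux $\Phi=\mathrm{Re}(\bar qv)$ is constant except for a drop of $\mathrm{Re}\,\gamma_k\,|q_*|^2/|\Omega'|\ge0$ at $x_k$. If $q_*=0$, then $v$ is continuous at $x_k$, and $|v'(x)|$ is bounded by a constant times the maximum of $|v|$ between $x_k$ and $x$. A solution that vanishes on one side of $x_k$ therefore vanishes on the other.

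A nontrivial solution with $q(0)+\rho v(0)=0$ consequently has $\Phi\le-\rho|v(0)|^2<0$, and so has no zeros. A nontrivial solution with $v(L)=0$ obeys $q''=\omega_k\kappa q/\delta_k$ with a positive coefficient for $x>x_k$, so $|q|$ grows from $L$ to $x_k$. It then has $\Phi>0$ for $x<x_k$, and again no zeros. No solution is of both kinds, which proves uniqueness and hence convergence without passing to subsequences. If $F_k\ne0$, the solution is of the second kind. If $\sigma_k\neq0$, it joins one of each kind continuously at the generation site. In either case $q_k$ has no zeros, and Eq. (14) gives the height and width of the layer.

It remains to check (a)–(c) tone by tone. For the primaries they follow at once from Eqs. (10)–(12), with $e=1$, $w=\varepsilon^{2/3}$, and no source. This proves the first row of the table. For $k=1,2$ we moreover have, outside $Z_k$,

$$z_k=\frac{p_k}{i\delta_k}+O(\varepsilon^{5/3}),\qquad\text{so that}\quad |z_k|\gtrsim\varepsilon . \tag{15}$$

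Consider next the cubic tone. In a zone with $j\ne1,2$, Eqs. (10)–(12) give $(|z_j|^2+|\delta_j|)|z_j|\lesssim\varepsilon^{7/3}$. Inserting this back into Eq. (11), we find

$$|z_j|\lesssim g\equiv\frac{\varepsilon^{7/3}}{\varepsilon^{14/9}+|\delta_j|},\qquad |S_j|\lesssim\varepsilon^{25/9},\qquad\sum_{k\ne j}|S_k|\lesssim\varepsilon(g+\varepsilon)^2 . \tag{16}$$

Here $g\le\varepsilon^{7/9}$, $\int g\lesssim\varepsilon^{7/3}\ell$, and $\int g^2\lesssim\varepsilon^{28/9}$. Because $d_0=|z_0|^2+O(\varepsilon^2)$ in $Z_0$, conditions (a) and (b) hold for $k=0$ with $e=7/3$.

In $Z_1$, the only term of $S_k$ with two factors of index 1 is $z_1^2\bar z_{2-k}$, so

$$\sum_{k\ne1}\left|S_k-z_1^2\bar z_{2-k}\right|\lesssim h\varepsilon^2 . \tag{17}$$

Define $\tau$ as the sum of $|z_k|$ over $k\notin\{0,1,2\}$ in $Z_1$, over $k\notin\{1,2,3\}$ in $Z_2$, and over $k\notin\{1,2,j\}$ in any other $Z_j$. Outside its own zone a tone obeys $|z_k|\lesssim|p_k|+|S_k|$. Because the map $k\to2-k$ preserves $\{0,1,2\}$, Eq. (17) gives $\tau\lesssim\varepsilon^{7/3}+h^2\tau$ in $Z_1$. Using symmetry in $Z_2$ and Eq. (16) elsewhere, we conclude that

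$$\tau\lesssim\varepsilon^{7/3}\ \text{ everywhere},\qquad |z_0|\lesssim\varepsilon^{7/3}+\varepsilon h^2\ \text{ in }Z_1 . \tag{18}$$

In $Z_2$ we now have $|S_0|\lesssim h^2\tau+h\varepsilon^2$. Together with Eqs. (16) and (17), this shows that outside $Z_0$, apart from terms whose moduli integrate to $O(\varepsilon^3\ell)$, $S_0$ consists of $z_1^2\bar z_2$ in $Z_1$. At $x_1$ the detunings are $\delta_0=-\Delta$ and $\delta_2=\Delta$. Equations (13)–(15) and dominated convergence then give (c) with the $\sigma_0$ of Eq. (5), which is nonzero. This proves the second row.

For the higher orders, call a tone *remote* if $k\notin\{0,1,2,3\}$. Call a collection of terms *negligible* if the sum of their moduli has integral $O(\varepsilon^{13/3}\ell)$. The products of tones 0, 1, and 2 alone that feed remote tones are

$$2z_0z_1\bar z_2+z_0^2\bar z_1\ \text{ in }S_{-1},\qquad z_0^2\bar z_2\ \text{ in }S_{-2},\qquad z_2^2\bar z_0\ \text{ in }S_4 . \tag{19}$$

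We examine the sources of remote tones in each zone, with $Z_2$ and $Z_3$ following by symmetry.

In $Z_0$, products not listed in Eq. (19) sum to $O((g+\varepsilon)^2\tau)$, and listed products linear in $z_0$ are $O(\varepsilon^2g)$. Both are negligible. There remain $z_0^2\bar z_1$ and $z_0^2\bar z_2$, whose moduli have integrals $O(\varepsilon^{37/9})$.

In $Z_1$, the unlisted products comprise the terms $z_1^2\bar z_{2-k}$, which sum to $O(h^2\tau)$, and a negligible remainder $O(h\varepsilon\tau)$. The last three products in Eq. (19) are $O(\varepsilon^2|z_0|)$, hence negligible, and the first is $O(h\varepsilon|z_0|)$. By Eq. (18),

$$\sum_{k\ \mathrm{remote}}|S_k|\lesssim\varepsilon^{7/3}h^2\quad\text{in }Z_1, \tag{20}$$

with integral $O(\varepsilon^{11/3})$.

In the zone of a remote tone $j$, we use the fact that three primary factors cannot produce a remote frequency, and that $a+b=2j$ is impossible for two primaries. Thus

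$$|S_j|\lesssim\varepsilon\tau(|z_j|+\varepsilon),\qquad\sum_{k\ \mathrm{remote},\ k\ne j}|S_k|\lesssim\varepsilon(|z_j|+\tau)(|z_j|+\varepsilon). \tag{21}$$

Equation (15) gives $d_j\gtrsim\varepsilon^2$, so $\int_{Z_j}|Y_j|\lesssim\ell$. With $|z_j|\lesssim g$, these zones therefore contribute $O(\varepsilon^{37/9}\ell)$ to Eq. (8) summed over remote tones. Collecting all zones, we obtain

$$\sum_{k\ \mathrm{remote}}\|p_k\|\lesssim\varepsilon^{11/3}. \tag{22}$$

This bound improves two of the estimates that produced it. In a remote zone, Eqs. (21) and (22) now give

$$|z_j|\lesssim\frac{\|p_j\|+\varepsilon^{13/3}}{\varepsilon^2+|\delta_j|}\lesssim\varepsilon^{5/3},\qquad |S_j|\lesssim\varepsilon^{13/3}, \tag{23}$$

so all remote sources there, including $s_j$, are negligible. In $Z_1$, Eqs. (20) and (22) show that the remote amplitudes sum to $O(\varepsilon^3)$. The terms $z_1^2\bar z_{2-k}$ are therefore negligible for every remote $k$ except $k=-1$, the only one for which $2-k$ is not remote.

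The sole surviving source of tone $-2$ is thus $z_0^2\bar z_2$ in $Z_0$, and Eq. (8) gives $\|p_{-2}\|\lesssim\varepsilon^{37/9}$. Using $\delta_{-2}(x_0)=-2\Delta$ and $\delta_2(x_0)=2\Delta$, we obtain (c) with the nonzero $\sigma_{-2}$ of Eq. (5).

For tone $-1$, the leading source is $z_1^2\bar z_3+2z_0z_1\bar z_2$ in $Z_1$. There $S_3=z_2^2\bar z_1+O(\varepsilon^3)$ by Eq. (18), so within the layer

$$z_0=\frac{Bz_1^2\bar z_2}{i\Delta}+o(\varepsilon^{5/3}),\qquad z_3=\frac{p_3-Bz_2^2\bar z_1}{2i\Delta}+o(\varepsilon^{7/3}).$$

Because $\delta_{-1}(x_1)=-2\Delta$,

$$s_{-1}=\frac{B}{4\Delta^2}\left[z_1^2\bar p_3-(4B+\bar B)z_1^3\bar z_2^2\right]+o(\varepsilon^3).$$

Equation (20) justifies integration across the layer, which gives (c) with the $\sigma_{-1}$ of Eq. (5). By linearity of Eq. (4), this coefficient has the form

$$\sigma_{-1}=F_1^3\bar F_2^2\,|F_1|^{-2/3}\left(C|F_1|^{-2/3}+C'|F_2|^{-2/3}\right),\qquad C\neq0,$$

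and so vanishes for at most one amplitude ratio. Finally, for $k=-1,-2$, Eqs. (15), (18), and (23) give (a) and (b) with $w=\varepsilon^2$ and $D=2(|q_1/\delta_1|^2+|q_2/\delta_2|^2)$ evaluated at $x_k$. The proof is complete.

The exponents have a simple interpretation. The first primary vibrates with amplitude $\varepsilon^{1/3}$ over a length $\varepsilon^{2/3}$, where the second has amplitude $\varepsilon$. The integral of $z_1^2\bar z_2$ is therefore of order $\varepsilon^{7/3}$, and the layer at $x_0$ takes its cube root. This counting would fail for a Lorentzian layer, whose square integrates to zero; it succeeds because $J_2\neq0$.

At its own place the cubic tone consequently *exceeds* both primaries, by a factor that diverges as $\varepsilon^{-2/9}$. It is strong enough there to generate the septic tone. The effect depends on the fluid: an isolated oscillator tuned to $2\omega_1-\omega_2$ receives a cubic drive of order only $\varepsilon^3$.

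A single tone also retains a mark of the nonlinearity. Take a linear frequency map and put $\zeta=2(\omega_1\kappa|x-x_1|/|\Omega'|)^{1/2}$. Beyond $x_1$, Eq. (4) is solved by $\zeta[K_1(\zeta)+\chi I_1(\zeta)]$, where $\chi=K_0/I_0$ is evaluated at the apex. The jump condition continues this solution toward the base as

$$\frac{i\zeta}{4}\left[(\gamma_1+\pi+2i\chi)H_1^{(1)}(\zeta)+(\gamma_1-\pi+2i\chi)H_1^{(2)}(\zeta)\right].$$

The two Hankel functions are the incident and reflected waves. When $\zeta$ is large at the apex, $\chi$ is exponentially small and the reflection coefficient has modulus

$$\left|\frac{\gamma_1-\pi}{\gamma_1+\pi}\right|=\sqrt{\frac{1+\beta^2}{25+\beta^2}}, \tag{24}$$

which equals $1/5$ for $\beta=0$. A linear cochlea with vanishing damping has $\gamma_1=\pi$ and reflects nothing. That nonlinearity can alter such a connection formula is known for critical layers in shear flows and plasmas [16]; here the alteration persists at zero amplitude. Note also that $q_1(x_1)\ne0$, whereas the WKB pressure vanishes at resonance. In this model, the exponent 0.4 of Ref. [9] can therefore describe only intermediate intensities.

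How accurately must the cochlea be poised? A small negative $\mu$ adds $|\mu|$ to every $d_k$ and shifts $\Omega$ by $\beta|\mu|$. Because Eq. (8) is independent of the damping, each row of the table holds as long as $|\mu|=o(w)$ for that row. Our results do not cover noise, the spacing of hair cells, or short-wave fluid motion, any of which can cut off the narrowing of the layers. Moreover, for $\omega_2>\omega_1$ the factor $q_2(x_1)$ belongs to an evanescent tail and may be small, so the asymptotic regime may begin only at a low intensity. We have not determined that intensity for a living ear.

We have shown that the compression and tuning laws of one critical oscillator hold for an entire long-wave cochlea, and we have found the exponents and coefficients of its first three orders of combination tones. The exponents do not depend on the frequency map, the fluid's inertia, the resistance of the middle ear, or the nonlinear frequency shift within the stated range. They differ from the powers 3, 5, and 7 expected of an ordinary weak nonlinearity, and because they govern the sound leaving the cochlea, they could in principle be sought in the ear canal.

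[1] T. Gold, Proc. R. Soc. London B **135**, 492 (1948).

[2] V. M. Eguíluz, M. Ospeck, Y. Choe, A. J. Hudspeth, and M. O. Magnasco, Phys. Rev. Lett. **84**, 5232 (2000).

[3] S. Camalet, T. Duke, F. Jülicher, and J. Prost, Proc. Natl. Acad. Sci. USA **97**, 3183 (2000).

[4] J. L. Goldstein, J. Acoust. Soc. Am. **41**, 676 (1967).

[5] F. Jülicher, D. Andor, and T. Duke, Proc. Natl. Acad. Sci. USA **98**, 9080 (2001).

[6] K. A. Montgomery, arXiv:0707.4503.

[7] J. Faber *et al.*, arXiv:2501.05576.

[8] M. O. Magnasco, Phys. Rev. Lett. **90**, 058101 (2003); A. Kern and R. Stoop, *ibid.* **91**, 128101 (2003).

[9] T. Duke and F. Jülicher, Phys. Rev. Lett. **90**, 158101 (2003).

[10] H. Ver Hulst, C. B. Mercader, F. Jülicher, and P. Martin, arXiv:2512.11646. We have not seen the full text of this preprint.

[11] R. Sisto and A. Moleti, Hear. Res. **481**, 109781 (2026).

[12] R. Stoop and A. Kern, Phys. Rev. Lett. **93**, 268103 (2004); F. Gomez and R. Stoop, arXiv:1306.3607.

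[13] J. Xin and Y. Qi, Nonlinearity **17**, 711 (2004).

[14] N. Okazawa and T. Yokota, J. Math. Anal. Appl. **267**, 247 (2002).

[15] J.-L. Lions, *Quelques méthodes de résolution des problèmes aux limites non linéaires* (Dunod, Paris, 1969), Chap. 3, Sec. 1.

[16] D. J. Benney and R. F. Bergeron, Stud. Appl. Math. **48**, 181 (1969); R. Haberman, *ibid.* **51**, 139 (1972); I. Ballai and M. S. Ruderman, arXiv:1011.5786.
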